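\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal F}

\title[Codimension two umbilic points]{An Elementary Study of Codimension Two
Umbilic Points on Surfaces in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the classification, due to Garcia and Sotomayor,
of the umbilic points in generic two-parameter families of surfaces. The
principal configurations are found by counting the lines of curvature that tend
to the umbilic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Outside its umbilic points, an oriented surface immersed in $\mathbb R^3$
carries two orthogonal foliations, $\cF_1$ and $\cF_2$, by the lines of minimal
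and of maximal curvature. Monge \cite{mo} integrated them on the ellipsoid.
Darboux \cite{da} found the three patterns $D_1$, $D_2$, $D_3$ which they form
around a generic umbilic of an analytic surface. Gutierrez and Sotomayor
\cite{gs} extended his result to finite differentiability and related it to
structural stability; see also Bruce and Fidal \cite{bf}. The two further types
met in generic one-parameter families, $D^1_2$ and $D^1_{2,3}$, were described
by Gutierrez, Sotomayor and Garcia \cite{gsg}.

Garcia and Sotomayor \cite{gas} proved that a second parameter brings just four
more types, $D^2_1$, $D^2_{2p}$, $D^2_3$ and $D^2_{2h}$. The first three are
topologically $D_1$, $D_2$ and $D_3$. At the last one, each foliation has two
separatrices and two hyperbolic sectors. Their proof lifts the lines of
curvature to the Lie--Cartan vector field, on a surface which is singular in
three of the four cases. It uses center manifolds, a generalized Morse lemma
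whose hypothesis is confirmed by computer algebra, and a weighted blow-up of a
nilpotent singularity in dimension three.

For general binary differential equations, related singularities have been
studied by Gu\'{\i}\~nez and Gutierrez \cite{gg}, by Gutierrez, Oliveira and
Teixeira \cite{got} through Newton polyhedra, and, in codimension two, by Tari
\cite{ta}. Fernandes and Tari \cite{ft} study the multiplicities of the umbilics
above.

The proof given here stays in the plane and needs no invariant manifolds, Morse
lemma or resolution of singularities. It looks only at the \emph{rays}, that is,
the half-leaves which tend to the umbilic, and rests on three facts.
\begin{itemize}
\item Every ray is tangent to a root line of a cubic form (Lemma \ref{lem:tan}).
\item One comparison argument for scalar differential equations produces all the
separatrices, including the degenerate ones (Lemma \ref{lem:one}).
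\item The cyclic order of the rays determines the pair of foliations (Lemma
\ref{lem:sec}). In particular, parabolic sectors require no analysis of a node.
\end{itemize}
All calculations are short and are done by hand. The equivalences obtained
preserve both foliations at once, and class $C^5$ suffices for the local
results, where \cite{gas} assumes $C^6$.

The tools are classical. The comparison argument is the antifunnel principle of
Hubbard and West \cite{hw}, with a one-sided form of Nagumo's uniqueness
condition \cite{na}. The treatment of sectors follows Bendixson \cite{be} and the
canonical regions of \cite{gs}. The cubic goes back to Darboux; for the geometry
of its root lines see Porteous \cite{po}. Identity \eqref{eq:turn} below is one
component of the Lie--Cartan equations. The contact between the curves $M=0$ and
$N=0$, on which Proposition \ref{prop:2} is based, was used in \cite{gsg} to
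characterize $D^1_{2,3}$.

Section \ref{sec:2} fixes the notation and proves the lemmas. Section
\ref{sec:3} applies them to the four patterns. Section \ref{sec:4} proves the
genericity statement.

\section{Preliminaries on Umbilic Points and their Rays}\label{sec:2}

Consider an immersion of class at least $C^5$. In a positive Monge chart centered
at an umbilic point it is the graph of a function $h(u,v)$. Write $q=(u,v)$ and
$r=|q|$. After a rotation which removes the term $u^2v$,
\begin{equation}\label{eq:h}
\begin{aligned}
h={}&\frac k2(u^2+v^2)+\frac a6u^3+\frac b2uv^2+\frac c6v^3
 +\frac A{24}u^4+\frac B6u^3v+\frac C4u^2v^2\\
&+\frac D6uv^3+\frac E{24}v^4+\sum_{i+j=5}\frac{a_{ij}}{i!\,j!}u^iv^j+o(r^5).
\end{aligned}
\end{equation}
The lines of curvature solve $L\,dv^2+M\,du\,dv+N\,du^2=0$, where \cite{st}
\begin{equation}\label{eq:lmn}
\begin{aligned}
L&=h_uh_vh_{vv}-(1+h_v^2)h_{uv}&&=-bv+O(r^2),\\
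M&=(1+h_u^2)h_{vv}-(1+h_v^2)h_{uu}&&=(b-a)u+cv+O(r^2),\\
N&=(1+h_u^2)h_{uv}-h_uh_vh_{uu}&&=bv+\tfrac12Bu^2+O(|v|r+r^3).
\end{aligned}
\end{equation}
These functions are $C^3$, and their common zeros are the umbilics. For the slope
$p=dv/du$ and for the direction $e_\theta=(\cos\theta,\sin\theta)$, the equation
reads, respectively,
\begin{align*}
F(u,v,p)&=Lp^2+Mp+N=0,\\
\omega(q,\theta)&=L\sin^2\theta+M\sin\theta\cos\theta+N\cos^2\theta=0 .
\end{align*}
For bounded $p$,
\begin{equation}\label{eq:F}
F=(b-a)pu+(b+cp-bp^2)v+O(r^2).
\end{equation}

The function $\omega$ is a positive multiple of the derivative of the normal
curvature with respect to $\theta$. Away from umbilics its zeros are simple, and
$\omega_\theta=F_p$ at those of finite slope. So the two foliations are told
apart by a sign:
\begin{equation}\label{eq:sign}
\omega_\theta>0\ \text{ along }\cF_1,\qquad \omega_\theta<0\ \text{ along }\cF_2 .
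\end{equation}

If $h_3$ is the cubic part of $h$, put
\begin{equation}\label{eq:R}
R=2(u\partial_v-v\partial_u)h_3=v\,[(2b-a)u^2+cuv-bv^2].
\end{equation}
This cubic form does not depend on the positive frame, and it is the cubic part
of $Lv^2+Muv+Nu^2$. The real lines through $0$ on which it vanishes will be
called \emph{root lines}. The term $u^2v$ is absent from $h$ exactly when the
$u$-axis is a root line, so any root line can serve as $u$-axis in \eqref{eq:h}.
The \emph{half-turn} $q\mapsto-q$ preserves the form \eqref{eq:h} and changes the
sign of the coefficients of odd degree.

\subsection{Darbouxian and Codimension One Umbilic Points}

Set
\[
\Delta=c^2-4b(a-2b),\qquad \chi=cB-b(C-A+2k^3).
\]
The umbilic is \emph{Darbouxian} if $b(b-a)(a-2b)\Delta\ne0$. It is then of type
$D_1$ if $\Delta<0$, of type $D_3$ if $a/b<1$, and of type $D_2$ otherwise. It is
of type $D^1_2$ if $cb(b-a)\neq0$ and $(a-2b)\Delta=0$,\footnote{This is the
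condition in \cite[Section 4]{gas}. In Theorem 2 of that paper,
$(c/2b)^2-a/b+2$ is misprinted as $(c/2b)^2-a/b+1$.} and of type $D^1_{2,3}$ if
$a=b\ne0$ and $\chi\ne0$.

A \emph{ray} is a half-leaf of $\cF_1$ or $\cF_2$ which tends to $0$. Rays that
agree near $0$ are identified. A \emph{sector} is one of the two closed regions
into which two disjoint rays cut a small disc centered at $0$. We call an
isolated umbilic
\begin{itemize}
\item \emph{$n$-alternating} if it has exactly $2n$ rays, pairwise disjoint,
which in their cyclic order belong alternately to $\cF_1$ and $\cF_2$;
\item \emph{parabolic} if it has two sectors $S_1$, $S_2$, meeting only at $0$,
such that $S_i$ is bounded by rays of $\cF_i$ and contains all the rays of
$\cF_i$.
\end{itemize}
The following part of Darboux's classification will be used, and only to give
names to the configurations found below.

\begin{theorem}[\cite{da,gs,bf}]\label{th:1}
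An umbilic of type $D_1$ is $1$-alternating, one of type $D_2$ is parabolic, and
one of type $D_3$ is $3$-alternating.
\end{theorem}

\subsection{Existence and Uniqueness of Rays}

In the rest of this section, $0$ is an isolated umbilic and $R\not\equiv0$.

\begin{lemma}\label{lem:tan}
Along a ray, $q/r$ converges to a vector of a root line, and the tangent line
converges to that root line.
\end{lemma}

\begin{proof}
Parametrize the ray towards $0$ so that $q'=e_\theta$, with $\theta$ continuous.
Differentiating $\omega(q,\theta)=0$ gives, by \eqref{eq:lmn},
\begin{equation}\label{eq:turn}
\omega_\theta\,\theta'=-R(e_\theta)+O(r),
\end{equation}
and $\omega_\theta$ has constant sign. Let $R(e_{\theta_0})\ne0$. Near the end of
the ray, $\theta$ can cross each level $\theta_0+n\pi$ in one sense only. As $R$
is odd, that sense alternates with $n$. Hence $\theta$ is bounded and cannot
oscillate across $\theta_0$. Such values $\theta_0$ are dense, so $e_\theta$ has
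a limit $e$.

Since $(q\cdot e)'\to1$ and $q\to0$, the ray has finite length, and integration
of $q'$ gives $q/r\to-e$. Dividing $\omega=0$ by $r$ and passing to the limit
gives $R(e)=0$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $H=\{0<u\le\delta,\ v_-(u)\le v\le v_+(u)\}$, with $v_-<v_+$ of class $C^1$,
lie in a cone $|v|\le\varepsilon u$ which contains no root direction except that
of the $u$-axis. Suppose that $\cF_i$ has finite slope $P(u,v)$ on $H$ and that,
for some constant $K$,
\[
P(u,v_-)>v_-',\qquad P(u,v_+)<v_+',\qquad P_v\le\frac1u+K .
\]
Then $H$ contains exactly one ray of $\cF_i$.
\end{lemma}

\begin{proof}
Solutions of $v'=P$ cannot cross the graphs of $v_\pm$ outwards as $u$ increases.
So the values at $u=\delta$ of those which start in $H$ at $u=\delta/n$ form a
decreasing sequence of nonempty compact intervals. The solution through a common
point is a ray in $H$.

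Let $d(u)\ge0$ be the difference of two such rays. Then $d'\le(1/u+K)d$, so
$e^{-Ku}d/u$ is nonincreasing. By Lemma \ref{lem:tan} it tends to $0$ as $u\to0$.
Hence $d=0$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\ell$ be either a simple root line perpendicular to another root line, or a
triple root line. Then exactly one ray is tangent to each half of $\ell$, and
these two rays belong to different foliations.
\end{lemma}

\begin{proof}
Take $\ell$ as $u$-axis. By \eqref{eq:R}, $b=0\neq a$ in the first case, and
$a=2b\ne0$, $c=0$ in the second. The quotient $F(u,tu,p)/u$ extends to a $C^2$
function, equal to $(b-a)p+(b+cp-bp^2)t$ at $u=0$. Since $a\ne b$, its zeros near
the origin form a $C^2$ graph $p=\Pi(u,t)$. On this graph $F_p$ has the sign of
$(b-a)u$. Thus $P=\Pi(u,v/u)$ is the slope of one foliation for $u>0$ and of the
other for $u<0$. By Lemma \ref{lem:tan}, every ray tangent to $\ell$ has slope
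$P$.

The function $\Pi(0,\cdot)$ is zero in the first case, and is the inverse of
$p\mapsto p/(1-p^2)$ in the second. In both cases $\Pi_t(0,t)\le1$ and
$|\Pi(0,\pm\varepsilon)|<\varepsilon$ for small $\varepsilon>0$. Therefore
$P_v=\Pi_t/u\le1/u+K$, and Lemma \ref{lem:one} applies with
$v_\pm=\pm\varepsilon u$. The half-turn gives the result for $u<0$.
\end{proof}

\subsection{From Rays to Principal Configurations}

Two umbilics are \emph{topologically equivalent} if a homeomorphism between
neighborhoods sends one to the other and carries $\cF_i$ to $\cF_i$ for both
$i=1,2$.

\begin{lemma}\label{lem:sec}
Two umbilics which are both $n$-alternating, or both parabolic, are topologically
equivalent. A $2$-alternating umbilic is equivalent to the net $dx\,dy=0$ with
the origin marked.
\end{lemma}

\begin{proof}
Let $S$ be a sector with sides $\sigma\in\cF_1$ and $\sigma'$. By Lemma
\ref{lem:tan}, we may take $r$ as parameter on each side. On a simply connected
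neighborhood of $S\setminus\{0\}$, each foliation is generated by a $C^1$ vector
field of length $r$. These fields have no zeros. So, by Poincar\'e--Bendixson
theory \cite[Chapter VII]{ha}, no orbit is closed or meets a transversal arc
twice. This has three consequences in $S$.
\begin{enumerate}
\item[(i)] A leaf of $\cF_1$ meets a leaf of $\cF_2$ at most once.
\item[(ii)] A half-orbit contained in $S$ is a ray, since it can have no limit
point other than $0$.
\item[(iii)] If no backward half-orbit of one of the fields lies in $S$, then its
forward orbits starting close to $0$ stay close to $0$ while they remain in $S$.
\end{enumerate}
For (iii), suppose that orbit arcs in $S$ lead from points $q_j\to0$ to points
$q_j'$ on a fixed circle about $0$. Their durations tend to infinity, because
$|(\log r)'|\le1$. So the backward half-orbit of a limit point of the $q_j'$ lies
in $S$, a contradiction. We now identify two kinds of sector.

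\smallskip
\emph{Quadrants: $\sigma'\in\cF_2$, and the sides are the only rays in $S$.}
Orient the fields so that both sides run towards $0$. Then (iii) applies to both.
For $q\notin\sigma$ near $0$, the forward $\cF_1$-orbit leaves $S$ by (ii), and
does so through $\sigma'$ by (iii). Let $y(q)$ be the value of $r$ at the exit,
and put $y=0$ on $\sigma\cup\{0\}$. This function is continuous: off $\sigma$ by
transversality, at $0$ by (iii), and along $\sigma$ by (iii) and continuity of
the flow. Define $x(q)$ in the same way using $\cF_2$.

By (i), the map $(x,y)$ is injective. It sends the sides to the axes and the
other points into the open first quadrant. By invariance of domain, applied after
doubling along the sides, it is a homeomorphism of a neighborhood of $0$ in $S$
onto one in $\{x,y\ge0\}$. It takes the foliations to the coordinate lines.

\smallskip
\emph{Fans: $\sigma'\in\cF_1$, and $S$ contains no ray of $\cF_2$.} Now (iii)
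applies to both orientations of $\cF_2$. So the $\cF_2$-leaf through a point $q$
near $0$ is a small arc, which by (i) joins $\sigma$ to $\sigma'$. Let $x(q)$ be
the value of $r$ at its end on $\sigma$. One such arc $\tau=\{x=x_0\}$ cuts off a
triangle $T$ with vertex $0$. On $T$ the function $x\le x_0$ is continuous, with
$x(0)=0$, and by (i) it is strictly monotone along the leaves of $\cF_1$.

Follow such a leaf. As $x$ decreases, it stays in $T$ and so is a ray. As $x$
increases, it cannot be a ray and so reaches $\tau$. Thus $x$ and the point
reached on $\tau$ are polar coordinates on $T$, in which $\cF_1$ consists of
radii and $\cF_2$ of circular arcs. The same holds with the two foliations
exchanged.

\smallskip
An $n$-alternating umbilic is surrounded by $2n$ quadrants. A parabolic one is
surrounded by a fan of each foliation, separated by two quadrants. In a quadrant,
$x$ and $y$ may be reparametrized independently, so the charts can be made to
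agree on all common sides. Gluing them proves the lemma.
\end{proof}

\section{The Four Patterns of Codimension Two}\label{sec:3}

The propositions of this section correspond, in the same order, to Propositions
1, 2 and 3 of \cite{gas}. Each is proved by listing the rays.

\subsection{$D^2_1$ Umbilic Points}

\begin{proposition}\label{prop:1}
If $a=2b\ne0$ and $c=0$ (type $D^2_1$), the umbilic is topologically equivalent
to one of type $D_1$.
\end{proposition}

\begin{proof}
The umbilic is isolated, since $(M,N)=(-bu,bv)+O(r^2)$. Here $R=-bv^3$, so it is
$1$-alternating by Lemmas \ref{lem:tan} and \ref{lem:line}. Apply Lemma
\ref{lem:sec} and Theorem \ref{th:1}.
\end{proof}

\subsection{$D^2_{2p}$ and $D^2_3$ Umbilic Points}

\begin{proposition}\label{prop:2}
Suppose that $a=b\ne0$ and $\chi=0$, and let
\[
\xi=12k^2b^3+(a_{32}-a_{50})b^2+(3B^2-3BD-ca_{41})b+3cB(C-k^3).
\]
If $b\xi<0$ (type $D^2_{2p}$), the umbilic is topologically equivalent to one of
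type $D_2$. If $b\xi>0$ (type $D^2_3$), it is topologically equivalent to one of
type $D_3$.
\end{proposition}

\begin{proof}
By \eqref{eq:F}, near $(0,0,0)$ the equation $F=0$ has the solution $v=V(u,p)$,
with $V(0,p)=V_u(0,p)=0$. In particular $N=0$ is the curve $v=V(u,0)$. Put
\[
m(u)=M(u,V(u,0))=F_p(u,V(u,0),0).
\]
For $v=O(u^2)$ we have $h_u=ku+\frac12bu^2+O(u^3)$ and $h_v=kv+O(u^3)$. So, up
to terms $o(u^3)$,
\begin{align*}
N&=bv+\tfrac12Bu^2+(C-k^3)uv+\tfrac16a_{41}u^3,\\
M&=cv+\tfrac12(C-A+2k^3)u^2+(D-B)uv+\tfrac16(a_{32}-a_{50}+12k^2b)u^3 .
\end{align*}
Solving $N=0$ and substituting in $M$ gives, to the same order,
\begin{equation}\label{eq:m}
V(u,0)=-\frac{B}{2b}u^2+\frac{3B(C-k^3)-ba_{41}}{6b^2}u^3,\qquad
m(u)=-\frac{\chi}{2b}u^2+\frac{\xi}{6b^2}u^3 .
\end{equation}
Hence the umbilic is isolated, and $bu\,m(u)$ has the sign of $b\xi$ for small
$u\ne0$.

The root lines are the $u$-axis and the perpendicular lines $v=p_\pm u$, where
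$p_-<0<p_+$ are the roots of $b+cp-bp^2$. By Lemma \ref{lem:line}, exactly one
ray is tangent to each half of the last two lines. Call these four rays
\emph{outer}. Along them
\[
F_p/u\longrightarrow(c-2bp_\pm)p_\pm=-b(1+p_\pm^2).
\]
So the two outer rays in $bu>0$ belong to $\cF_2$, and the two in $bu<0$ belong
to $\cF_1$.

Any other ray is tangent to the $u$-axis and has $p\to0$, so it satisfies
$v=V(u,p)$. For small $u\neq0$ and $|p|\le\eta$, with $\eta$ small and fixed,
$F_p(u,V(u,p),p)$ does not vanish, by \eqref{eq:sign}. It therefore has the sign
of $m(u)$.

If $b\xi<0$, this is the sign of $-bu$. Every ray tangent to the $u$-axis then
belongs to the same foliation as the two outer rays which enclose it, and the
umbilic is parabolic.

If $b\xi>0$, such a ray belongs to the other foliation. For $u>0$ we now have
$V_p=-F_p/F_v<0$, since $F_v$ is close to $b$. So between the curves
$v_-=V(u,\eta)$ and $v_+=V(u,-\eta)$, the equation $v=V(u,P)$ defines the slope
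$P$ of that foliation, and
\[
P(u,v_\pm)=\mp\eta,\qquad v_\pm'=O(u),\qquad P_v=1/V_p<0 .
\]
By Lemma \ref{lem:one}, exactly one ray is tangent to the positive $u$-axis. The
half-turn preserves $b\xi$ and gives the same for the negative axis. The umbilic
is therefore $3$-alternating.

In both cases Lemma \ref{lem:sec} and Theorem \ref{th:1} finish the proof.
\end{proof}

\begin{remark}
Only the sign of $bu\,m(u)$ on each side of $0$ was used. If $\chi\ne0$, the two
signs differ, and the same argument gives one fan and four quadrants. This is the
pattern $D^1_{2,3}$ of \cite{gsg}.
\end{remark}

\subsection{$D^2_{2h}$ Umbilic Points}

This type is defined by $a=b=0$, $cB\ne0$, or by $b=c=0$, $aD\ne0$. A rotation
through a right angle turns the second set of conditions into the first.

\begin{proposition}\label{prop:3}
If $a=b=0$ and $cB\ne0$, each principal foliation has exactly two rays, which
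bound two hyperbolic sectors. One ray of $\cF_1$ is asymptotic to the branch of
the cusp $3cv^2+Bu^3=0$ on which $cv>0$. The other is tangent to the half of the
$v$-axis on which $cv<0$. For $\cF_2$ these inequalities are reversed. The
configuration is topologically equivalent to the net $dx\,dy=0$ with the origin
marked.
\end{proposition}

\begin{proof}
On $M=0$ we have $v=O(u^2)$ and $N=\frac12Bu^2+O(u^3)$, so the umbilic is
isolated. Here $R=cuv^2$. By Lemma \ref{lem:line}, exactly one ray is tangent to
each half of the $v$-axis. Along these rays
\[
\omega_\theta=(L-N)\sin2\theta+M\cos2\theta\sim-cv,
\]
which assigns them to the foliations as stated.

All other rays are tangent to the $u$-axis. After a half-turn if necessary, write
$-B/c=3\kappa^2$ with $\kappa>0$. By \eqref{eq:lmn}, when $u$, $v/u$ and $p$ tend
to zero, the equation $F=0$ gives
\begin{equation}\label{eq:cusp}
2vp\sim3\kappa^2u^2 .
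\end{equation}
Along a ray $2vp=(v^2)'$, so $v^2\sim\kappa^2u^3$. Thus the ray is asymptotic to
the cusp and lies in one of the regions
\[
H_\pm=\{0<u\le\delta,\ \ \tfrac12\kappa u^{3/2}\le\pm v\le2\kappa u^{3/2}\}.
\]

In $H_\pm$, the quotients $L/M$ and $N/M$ tend to $0$ with $u$. So one principal
direction becomes vertical, while the other has a slope $P\to0$, which satisfies
\eqref{eq:cusp}. On the curve $v=tu^{3/2}$,
\[
P-\frac{dv}{du}=\frac32\Big(\frac{\kappa^2}t-t+o(1)\Big)u^{1/2}.
\]
This is positive on the lower sides of $H_\pm$, where $t=\kappa/2$ or $-2\kappa$,
and negative on the upper sides, where $t=2\kappa$ or $-\kappa/2$. Moreover
$F_v=cP+O(u)\sim cP$ and $F_p=cv+O(u^2)\sim cv$, so
\[
P_v=-F_v/F_p\sim-P/v<0 .
\]
By Lemma \ref{lem:one}, each of $H_\pm$ contains exactly one ray. Since
$F_p\sim cv$, that ray belongs to $\cF_1$ if $cv>0$ and to $\cF_2$ if $cv<0$.

Going counterclockwise from the negative $v$-axis, the signs of $\omega_\theta$
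on the four rays are those of $c,-c,c,-c$. So the umbilic is $2$-alternating.
Lemma \ref{lem:sec} gives the model $dx\,dy=0$, in which each foliation has two
hyperbolic sectors, namely two half-planes.
\end{proof}

\section{The Classification Theorem}\label{sec:4}

Let $\mathbb M$ be an oriented surface and $\mathbb L$ a surface of parameters.
The smooth families $\alpha_\lambda$, $\lambda\in\mathbb L$, of immersions of
$\mathbb M$ into $\mathbb R^3$ form an open subset of
$C^\infty(\mathbb M\times\mathbb L,\mathbb R^3)$ in the Whitney topology. A
property is \emph{generic} if it holds on a countable intersection of open dense
sets of families.

Let $\mathcal V$ be the space of polynomials $h(u,v)$ with terms of degrees $2$
to $5$. The umbilic ones form a subspace $\mathcal U$ of codimension two. We
divide $\mathcal U$ into six classes according to the root lines of $R$.

\begin{center}\small
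\begin{tabular}{clll}
\hline
Class & Root lines & Normal form & Codim.\\
\hline
1 & all simple, no two perpendicular & Darbouxian & 0\\
2 & double and simple, not perpendicular & $a=2b\ne0$, $c\ne0$ & 1\\
3 & three simple, two perpendicular & $a=b\ne0$ & 1\\
4 & triple & $a=2b\ne0$, $c=0$ & 2\\
5 & double and simple, perpendicular & $a=b=0$, $c\ne0$ & 2\\
6 & $R\equiv0$ & $a=b=c=0$ & 4\\
\hline
\end{tabular}
\end{center}

The normal forms are read from \eqref{eq:R}. A nonzero $R$ has a multiple root
line exactly when $(a-2b)\Delta=0$, and two perpendicular ones exactly when
$b(b-a)=0$. As $u$-axis we have taken the multiple line in classes 2, 4 and 5,
and the line outside the perpendicular pair in class 3. In these classes the
frame is thus determined up to the half-turn. Class 2 is $D^1_2$ and class 4 is
$D^2_1$.

Each class is a submanifold of $\mathcal U$ of the stated codimension. Indeed,
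$h_3\mapsto R$ is a linear automorphism of the space of cubic forms, since no
nonzero cubic is invariant under rotations. The cubics with a double and a simple
line form a hypersurface, and those with a triple line form a surface: in terms
of the reduced polynomial $p^3+\mu p+\nu$, they correspond to the regular part
and the vertex of $4\mu^3+27\nu^2=0$. On that hypersurface, and on the open set
of cubics with three simple root lines, a constant factor and the angles of the
lines are local coordinates. So perpendicularity is one more regular equation.

On classes 3 and 5 the chosen frame varies smoothly. Hence the coefficients of
degrees $4$ and $5$ in \eqref{eq:h} are part of a system of local coordinates.
On class 3,
\[
\partial\chi/\partial A=b\neq0,\qquad \partial\chi/\partial a_{50}=0,\qquad
\partial\xi/\partial a_{50}=-b^2\neq0 .
\]
Thus class 3 splits into the submanifolds $\{\chi\ne0\}$, $\{\chi=0\ne\xi\}$ and
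$\{\chi=\xi=0\}$, of codimensions $1$, $2$ and $3$ in $\mathcal U$. The first is
$D^1_{2,3}$ and the second is $D^2_{2p}\cup D^2_3$. Class 5 splits into
$\{B\ne0\}$, which is $D^2_{2h}$, and $\{B=0\}$, of codimensions $2$ and $3$. The
half-turn preserves all these conditions. We have obtained a partition of
$\mathcal U$ into nine submanifolds invariant under rotations, called
\emph{strata} below.

\begin{theorem}[Garcia and Sotomayor {\cite[Theorem 3]{gas}}]\label{th:main}
For a generic smooth two-parameter family of immersions, the set $\mathbb U$ of
pairs $(z,\lambda)\in\mathbb M\times\mathbb L$ such that $z$ is an umbilic of
$\alpha_\lambda$ is a smooth regular surface. It is the disjoint union of
\begin{itemize}
\item open subsets, formed by the umbilics of types $D_1$, $D_2$ and $D_3$;
\item regular curves, formed by those of types $D^1_2$ and $D^1_{2,3}$;
\item isolated points, of types $D^2_1$, $D^2_{2p}$, $D^2_3$ and $D^2_{2h}$.
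\end{itemize}
At the isolated points, the principal configurations are those of Propositions
\ref{prop:1}, \ref{prop:2} and \ref{prop:3}.
\end{theorem}

\begin{proof}
We use the Monge--Taylor map, as in Bruce \cite{br}. In a positive chart of
$\mathbb M$, orthonormalizing the partial derivatives of an immersion gives a
Monge frame at each point. A $5$-jet of an immersion then corresponds, smoothly
in both directions, to the following independent data: its source, its target,
the frame, the $5$-jet of the tangential coordinates $(u,v)$ (whose linear part
is triangular with positive diagonal), and $j^5h\in\mathcal V$. So the map from
jets of immersions to $\mathcal V$ is a submersion. So is the map which forgets
the parameter derivatives in the jet of a family.

The strata and $\mathcal U$ are invariant under rotations. Their preimages are
therefore submanifolds of $J^5(\mathbb M\times\mathbb L,\mathbb R^3)$ which do
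not depend on the chart. Thom's transversality theorem \cite[Chapter II,
Theorem 4.9]{gog} states that transversality of the jet extension to a given
submanifold of a jet space is a generic property. Apply it to these ten
submanifolds. Since $\dim(\mathbb M\times\mathbb L)=4$, the set $\mathbb U$ is a
regular surface. A stratum of codimension $d$ in $\mathcal U$ is met along a
submanifold of dimension $2-d$, and is not met if $d>2$. The strata with
$d=0,1,2$ consist of exactly the types listed. Each Darbouxian type is open,
being defined by strict inequalities at a simple root line.

Finally, the points with $d=2$ do not accumulate. The three sets of polynomials
\eqref{eq:h} given by $\{a=2b,\ c=0\}$, $\{a=b,\ \chi=0\}$ and $\{a=b=0\}$ are
closed. So are their saturations by the compact group of rotations. Each
saturation consists of one of the three strata with $d=2$ and of jets in strata
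with $d>2$. Hence each stratum with $d=2$ is met in a closed discrete set, and
the union of these three sets is closed and discrete.
\end{proof}

\end{document}
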